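\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\real}{\operatorname{Re}}
\newcommand{\immag}{\operatorname{Im}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Gil}{\mathscr{G}}
\newcommand{\Loc}{\mathcal{H}}
\newcommand{\Ral}{\mathcal{R}}
\newcommand{\Mal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Mink}{\mathbb{M}}
\newcommand{\Base}{\mathbf{B}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\noindent{\LARGE\textbf{An Elementary Proof of Haag Duality in the Thermal Sector}}

\bigskip\bigskip
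\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} We give a short proof of the theorem of Galanda and Sangaletti that the free massive scalar field satisfies generalised Haag duality in its KMS representations. The argument uses exponential vectors and two real orthogonal projections. It assumes no earlier duality result, either on Fock space or at the one-particle level, and it also covers boosted diamonds.

\section{Introduction}

Locality requires the observables of a spacetime region to commute with those of its causal complement. Haag duality is the stronger statement that each of the two algebras is the whole commutant of the other, and it is a basic hypothesis in the theory of superselection sectors~\cite{DHR}.

For the free scalar field in the ground state, duality is due to Araki. His proof has two parts: the identity $\Ral(K)'=\Ral(K')$ for the von Neumann algebra of a real one-particle subspace $K$~\cite{Araki1}, and the computation of the symplectic complement $K'$ for local subspaces~\cite{Araki2}. Other proofs were found by Eckmann and Osterwalder~\cite{EO}, Rieffel~\cite{Rieffel}, Leyland, Roberts and Testard~\cite{LRT} and Hislop~\cite{Hislop}; an exposition is given in~\cite{GP}. Camassa~\cite{Camassa} deduced from Araki's identity a relative duality for the vacuum net restricted to a subregion of spacetime.

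A thermal representation is reducible, so the commutant of a local algebra also contains the commutant of the global one. Galanda and Sangaletti~\cite{GS} proved that, for causal diamonds, this is the only correction to duality. Theirs is the only proof known to us. It splits each local subspace into a field and a momentum part, computes their orthogonal complements with a Bogoliubov matrix, and reduces to subspaces in generic position. It then invokes the Eckmann--Osterwalder theorem, determines the modular data of the global algebra, and quotes Araki's one-particle duality.

Here we replace these steps by two observations. First, the map $\Theta$ from the ground to the thermal one-particle space is symplectic and has closed range. This determines the relevant symplectic complement in one line. Second, the range of $\Theta$ contains no complex line. For subspaces with this property, Araki's identity comes down to the fact that a certain scalar product is the sum of a number and its complex conjugate. We prove this directly, with bounded operators only. No generic position, cyclicity of local subspaces or computation of modular data is needed. Tomita's theorem serves only to read the algebra $J\Mal_\beta(\Mink)J$ in the statement as $\Mal_\beta(\Mink)'$.

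Several ingredients are borrowed. Propositions~\ref{prop: fock} and~\ref{prop: oneparticle} are cases of Araki's two results, proved here in full. The sum and difference of the projections onto $K$ and $iK$ were introduced by Rieffel and Van Daele~\cite{RvD2}, and the use of real subspaces for elementary proofs of commutation theorems goes back to~\cite{Rieffel,RvD1}. Exponential vectors are a standard tool in this subject, see~\cite{LRT}. The intersection of subspaces used for Theorem~\ref{thm: abstract} is the one in Camassa's treatment of relative commutants~\cite[Sec.~2]{Camassa}. Section~\ref{sec: Mink} follows the usual support-and-approximation argument~\cite{Araki2,LRT,Camassa}.

Section~\ref{sec: Setup} fixes the model and states the theorem. Section~\ref{sec: General} contains the model-independent part of the proof, and Section~\ref{sec: Mink} applies it to causal diamonds.

\subsection{Notation}

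Scalar products are antilinear in the first entry. For a real subspace $K$ of a complex Hilbert space $\Gil$, we write $K^\perp$ for the orthogonal complement with respect to $\real\ip{\cdot}{\cdot}$, and
\[
 K'\coloneqq\{v\in\Gil:\immag\ip{v}{k}=0\ \text{for all }k\in K\}=(iK)^\perp
\]
for the symplectic complement. Thus $K''=\overline K$ and $(K_1+K_2)'=K_1'\cap K_2'$.

The exponential vectors $\Exp(v)=\sum_{n\ge0}v^{\otimes n}/\sqrt{n!}$ are total in the symmetric Fock space over $\Gil$. They depend continuously and holomorphically on $v$ and satisfy $\ip{\Exp(v)}{\Exp(w)}=e^{\ip{v}{w}}$. The Fock vacuum is $\Omega=\Exp(0)$. For a linear or antilinear contraction $S$, the second quantisation $\Gamma(S)=\bigoplus_nS^{\otimes n}$ is the contraction of the same kind with $\Gamma(S)\Exp(v)=\Exp(Sv)$. The map $\Gamma$ preserves products and positivity.

The Weyl operators $W(v)=e^{i(a(v)+a^\dagger(v))}$ are strongly continuous in $v$ and satisfy~\cite[Sec.~5.2.1]{BR}
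\begin{equation}\label{eq: weyl}
 W(v)W(w)=e^{-i\immag\ip{v}{w}}W(v+w),\qquad W(v)\Omega=e^{-\|v\|^2/2}\Exp(iv).
\end{equation}
For the von Neumann algebras $\Ral(K)\coloneqq\{W(k):k\in K\}''$ it follows at once that
\begin{equation}\label{eq: easy}
 \Ral(\overline K)=\Ral(K),\qquad \Ral(K_1+K_2)=\Ral(K_1)\vee\Ral(K_2),\qquad \Ral(K')\subset\Ral(K)'.
\end{equation}

\section{Setup and results}\label{sec: Setup}

\subsection{The scalar field and its KMS representation}

Let $\Mink$ be four-dimensional Minkowski spacetime, let $m>0$, and let $\mathrm E$ be the retarded minus the advanced Green operator of $\Box-m^2=-\partial_0^2+\nabla^2-m^2$. The Weyl algebra $\mathcal A(\Mink)$ has generators $\mathscr W(f)$, $f\in C_c^\infty(\Mink,\mathbb R)/\ker\mathrm E$, and symplectic form $\sigma(f,g)=\int f\,\mathrm Eg$. For an open set $\Ocal$, the subalgebra $\mathcal A(\Ocal)$ is generated by the $\mathscr W(f)$ with $\operatorname{supp}f\subset\Ocal$. The interior of the causal complement of $\Ocal$ is denoted by $\Ocal'$.

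We describe the ground one-particle structure by Cauchy data. Put $\Hil=L^2(\mathbb R^3)$ and $h=(-\nabla^2+m^2)^{1/2}$, and let $H^{\pm1/2}$ be the real Sobolev spaces on $\mathbb R^3$. Since $m>0$, the map
\[
 \kappa:H^{1/2}\oplus H^{-1/2}\to\Hil,\qquad \kappa(u_0,u_1)=2^{-1/2}\big(h^{1/2}u_0+ih^{-1/2}u_1\big),
\]
is a real-linear homeomorphism. With the integral read as the duality pairing,
\begin{equation}\label{eq: sympl}
 2\immag\ip{\kappa u}{\kappa w}=\int(u_0w_1-u_1w_0).
\end{equation}
The one-particle map is $K^\infty f=\kappa\big((\mathrm Ef,\partial_0\mathrm Ef)|_{x^0=0}\big)$. Up to a unitary, it is the restriction of the Fourier transform of $f$ to the mass shell. It has dense range, satisfies $2\immag\ip{K^\infty f}{K^\infty g}=\sigma(f,g)$, and intertwines the proper orthochronous Poincar\'e transformations $\mathfrak g$ with unitaries $U_{\mathfrak g}$. The closed real subspaces $\Loc(\Ocal)\coloneqq\overline{K^\infty C_c^\infty(\Ocal,\mathbb R)}$ therefore obey
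\begin{equation}\label{eq: net}
 \Loc(\Mink)=\Hil,\qquad \Loc(\Ocal')\subset\Loc(\Ocal)',\qquad \Loc(\mathfrak g\Ocal)=U_{\mathfrak g}\Loc(\Ocal).
\end{equation}
The local algebras of the ground state are $\Mal_\infty(\Ocal)=\Ral(\Loc(\Ocal))$.

Fix $0<\beta<\infty$, let $\mathsf C$ be complex conjugation, and define the real-linear map $\Theta:\Hil\to\Hil\oplus\Hil$ by
\begin{equation}\label{eq: theta}
 \Theta v=\mathsf Csv\oplus cv,\qquad s=(e^{\beta h}-1)^{-1/2},\qquad c=(1-e^{-\beta h})^{-1/2}.
\end{equation}
As $h\geq m$, the operators $s$ and $c$ are bounded. They are positive and injective, and $c^2-s^2=1$. The GNS representation of the quasi-free KMS state $\omega^\beta$ acts on the Fock space over $\Hil\oplus\Hil$ by $\pi_\beta(\mathscr W(f))=W(\Theta K^\infty f)$, with cyclic vector $\Omega$~\cite{AW,Kay}. By~\eqref{eq: easy} and the continuity of $\Theta$, for every open $\Ocal$,
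\begin{equation}\label{eq: localalg}
 \Mal_\beta(\Ocal)\coloneqq\pi_\beta(\mathcal A(\Ocal))''=\Ral(\Theta\Loc(\Ocal)).
\end{equation}

\subsection{Main result}

The KMS vector $\Omega$ is also separating for $\Mal_\beta(\Mink)$~\cite[Cor.~5.3.9]{BR}. If $J$ is the associated modular conjugation, Tomita's theorem~\cite[Thm.~2.5.14]{BR} states that
\begin{equation}\label{eq: tomita}
 J\Mal_\beta(\Mink)J=\Mal_\beta(\Mink)'.
\end{equation}
Identify $\Sigma_t=\{x^0=t\}$ with $\mathbb R^3$. For an open set $\Base\subset\Sigma_t$, the points spacelike to all of $\Sigma_t\setminus\Base$ form the open set
\[
 C(\Base)=\{(x^0,\mathbf x):|x^0-t|<\dist(\mathbf x,\mathbb R^3\setminus\Base)\}.
\]
The usual causal diamond has a ball as its base. More generally, we call $C(\Base)$ a \emph{causal diamond} whenever $\Base$ is bounded and has the \emph{segment property}: each point of $\overline\Base$ has an open neighbourhood $V$ and a vector $\mathbf a$ such that
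\begin{equation}\label{eq: segment}
 (\overline\Base\cap V)+\tau\mathbf a\subset\Base\qquad\text{for }0<\tau<1.
\end{equation}
Balls, bounded convex open sets and bounded Lipschitz domains have this property. Arbitrary bases are discussed in Remark~\ref{rem: sharp}.

\begin{theorem}\label{thm: main}
Let $m>0$, $0<\beta<\infty$ and $t\in\mathbb R$. Let $\Ocal$ be a causal diamond $C(\Base)$ with base $\Base\subset\Sigma_t$, or its image under a proper orthochronous Poincar\'e transformation. Then
\begin{equation}\label{eq: main}
 \Mal_\beta(\Ocal)'=\Mal_\beta(\Ocal')\vee J\Mal_\beta(\Mink)J.
\end{equation}
\end{theorem}

The case $\Ocal=C(\Base)$ is~\cite[Thm.~1]{GS}. Boosted diamonds were left open there.

\section{General results for real subspaces}\label{sec: General}

Spacetime plays no role in this section. We first compute commutants on an arbitrary Fock space and then apply the result to the range of $\Theta$.

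\subsection{Duality on Fock space}

Let $K$ be a closed real subspace of a complex Hilbert space $\Gil$. Let $P$ and $Q$ be the real orthogonal projections onto $K$ and $iK$, and consider the contractions
\[
 R=\tfrac12(P+Q),\qquad T=\tfrac12(P-Q).
\]
Multiplication by $i$ is an orthogonal map exchanging $K$ and $iK$, so $iP=Qi$ and $iQ=Pi$. Hence $R$ is complex linear and $T$ is antilinear. Both are symmetric for $\real\ip{\cdot}{\cdot}$. Replacing one vector by $i$ times itself recovers the imaginary parts, so $R$ is self-adjoint, with $0\le R\le1$, and $\ip{v}{Tw}=\ip{w}{Tv}$. It follows, first for exponential vectors and then for all $\xi,\eta$, that
\begin{equation}\label{eq: Tsym}
 \ip{\xi}{\Gamma(T)\eta}=\ip{\eta}{\Gamma(T)\xi}.
\end{equation}
Moreover $RT+TR=\frac12(P^2-Q^2)=T$, that is,
\begin{equation}\label{eq: swap}
 TR=(1-R)T,\qquad T(1-R)=RT.
\end{equation}

\begin{lemma}\label{lem: key}
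If $X\in\Ral(K)'$ and $Y\in\Ral(K')'$ are self-adjoint, then
\[
 \Gamma(R)X\Omega=\Gamma(T)X\Omega,\qquad \Gamma(1-R)Y\Omega=\Gamma(T)Y\Omega.
\]
\end{lemma}

\begin{proof}
Put $\xi=X\Omega$. For $k\in K$ we have $\ip{W(k)\Omega}{\xi}=\ip{\xi}{W(-k)\Omega}$, because $X$ is self-adjoint and commutes with $W(k)$. Taking $k=zk_1+k_2$ with $k_1,k_2\in K$ and $z$ real, we get from~\eqref{eq: weyl}
\[
 \ip{\Exp(i\bar zk_1+ik_2)}{\xi}=\ip{\xi}{\Exp(-izk_1-ik_2)}.
\]
Both sides are entire in $z$, so they also agree at $z=i$:
\[
 \ip{\Exp(k_1+ik_2)}{\xi}=\ip{\xi}{\Exp(k_1-ik_2)}.
\]
Given $v\in\Gil$, choose $k_1=\frac12Pv$ and $ik_2=\frac12Qv$. Using~\eqref{eq: Tsym},
\[
 \ip{\Exp(v)}{\Gamma(R)\xi}=\ip{\Exp(Rv)}{\xi}=\ip{\xi}{\Exp(Tv)}=\ip{\Exp(v)}{\Gamma(T)\xi}.
\]
This proves the first identity. The projections onto $K'=(iK)^\perp$ and $iK'=K^\perp$ are $1-Q$ and $1-P$. Replacing $K$ by $K'$ thus replaces $(R,T)$ by $(1-R,T)$, which gives the second.
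\end{proof}

\begin{proposition}\label{prop: fock}
If $K$ is a closed real subspace with $K\cap iK=\{0\}$, then $\Ral(K)'=\Ral(K')$.
\end{proposition}

\begin{proof}
By~\eqref{eq: easy} only $\Ral(K)'\subset\Ral(K')''$ remains to be shown. So let $X\in\Ral(K)'$ and $Y\in\Ral(K')'$ be self-adjoint. We must prove that $[X,Y]=0$.

Consider the bounded positive operator
\[
 D=\Gamma(R)+\Gamma(1-R).
\]
It commutes with $\Gamma(1-R)$ and, by~\eqref{eq: swap}, with $\Gamma(T)$. It is also injective. Indeed, $2\ip{v}{(1-R)v}=\|(1-P)v\|^2+\|(1-Q)v\|^2$ vanishes only on $K\cap iK=\{0\}$, so $1-R$ has dense range. Then the positive operator $\Gamma(1-R)$ has dense range, hence is injective, and $D\geq\Gamma(1-R)$.

Put $\xi=X\Omega$ and $\eta_\epsilon=(D+\epsilon)^{-1}Y\Omega$ for $\epsilon>0$. Lemma~\ref{lem: key} and the commutation properties of $D$ give $\Gamma(R)\xi=\Gamma(T)\xi$ and $\Gamma(1-R)\eta_\epsilon=\Gamma(T)\eta_\epsilon$. By~\eqref{eq: Tsym},
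\[
 \ip{\xi}{D\eta_\epsilon}
 =\ip{\Gamma(R)\xi}{\eta_\epsilon}+\ip{\xi}{\Gamma(1-R)\eta_\epsilon}
 =\ip{\Gamma(T)\xi}{\eta_\epsilon}+\ip{\eta_\epsilon}{\Gamma(T)\xi}\in\mathbb R.
\]
Since $D$ is injective, $D\eta_\epsilon\to Y\Omega$ as $\epsilon\to0$. Thus $\ip{X\Omega}{Y\Omega}$ is real, which means that $\ip{\Omega}{[X,Y]\Omega}=0$.

Conjugation by any $W(v)$, $v\in\Gil$, multiplies each Weyl operator by a phase, so it preserves $\Ral(K)'$ and $\Ral(K')'$. The previous conclusion therefore holds for $W(v)^*XW(v)$ and $W(v)^*YW(v)$. By~\eqref{eq: weyl}, the expectation of $[X,Y]$ then vanishes in every exponential vector. Consequently, for $v,w\in\Gil$ the entire function
\[
 F(z_1,z_2)=\ip{\Exp\big(v+\bar z_1(w-v)\big)}{[X,Y]\Exp\big(v+z_2(w-v)\big)}
\]
satisfies $F(z,\bar z)=0$ for all $z$. Differentiating in $z$ and $\bar z$ shows that all its Taylor coefficients vanish. In particular $\ip{\Exp(v)}{[X,Y]\Exp(w)}=F(0,1)=0$, and so $[X,Y]=0$.
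\end{proof}

\subsection{Duality for the thermal one-particle structure}

We use three properties of the bounded map $\Theta$ in~\eqref{eq: theta}.
\begin{enumerate}
 \item[(a)] It is symplectic: $\immag\ip{\Theta v}{\Theta w}=\immag\ip{v}{(c^2-s^2)w}=\immag\ip{v}{w}$.
 \item[(b)] It maps closed real subspaces to closed real subspaces, because $\|\Theta v\|\geq\|cv\|\geq\|v\|$.
 \item[(c)] $\Theta\Hil\cap i\Theta\Hil=\{0\}$. Indeed, if $\Theta v=i\Theta w$, the first component gives $v=-iw$ and the second gives $v=iw$.
\end{enumerate}

\begin{theorem}\label{thm: abstract}
For every closed real subspace $L\subset\Hil$,
\[
 \Ral(\Theta L)'=\Ral\big(\Theta(L')\big)\vee\Ral(\Theta\Hil)'.
\]
\end{theorem}

\begin{proof}
Put $G=\Theta\Hil$. By (b), $G''=G$. By (a), a vector $\Theta v$ lies in $\big(\Theta(L')\big)'$ exactly when $v\in L''=L$. Therefore
\[
 \big(\Theta(L')+G'\big)'=\big(\Theta(L')\big)'\cap G=\Theta L,
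\]
so $(\Theta L)'$ is the closure of $\Theta(L')+G'$. By (b) and (c), Proposition~\ref{prop: fock} applies to both $\Theta L$ and $G$. Together with~\eqref{eq: easy} it gives
\[
 \Ral(\Theta L)'=\Ral\big((\Theta L)'\big)=\Ral\big(\Theta(L')\big)\vee\Ral(G')=\Ral\big(\Theta(L')\big)\vee\Ral(G)'.\qedhere
\]
\end{proof}

\section{Application to the scalar field on Minkowski spacetime}\label{sec: Mink}

It remains to identify $\Loc(\Ocal)'$. This step does not involve the temperature.

\subsection{Local subspaces and Cauchy data}

We begin with a standard fact~\cite{Dimock}.

\begin{lemma}\label{lem: data}
Let $\mathcal U\subset\Mink$ be open and let $u=(u_0,u_1)$ be a pair of real smooth functions with compact support in $\mathcal U\cap\Sigma_0$. Then $\kappa u\in\Loc(\mathcal U)$.
\end{lemma}

\begin{proof}
Let $\varphi$ solve the Klein--Gordon equation with Cauchy data $u$. Let $\chi$ be a smooth real function of $x^0$, equal to $0$ for $x^0\le-\epsilon$ and to $1$ for $x^0\geq\epsilon$, and put $f=(\Box-m^2)(\chi\varphi)$. By finite propagation speed, $f$ is supported where $|x^0|\le\epsilon$ and $\dist(\mathbf x,\operatorname{supp}u)\le\epsilon$. For small $\epsilon$ this is a compact subset of $\mathcal U$. The retarded and advanced solutions with source $f$ are $\chi\varphi$ and $(\chi-1)\varphi$. Hence $\mathrm Ef=\varphi$ and $K^\infty f=\kappa u$.
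\end{proof}

\begin{proposition}\label{prop: oneparticle}
For $\Ocal$ as in Theorem~\ref{thm: main},
\begin{equation}\label{eq: oneparticle}
 \Loc(\Ocal)'=\Loc(\Ocal').
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq: net} we may assume that $\Ocal=C(\Base)$ with $\Base\subset\Sigma_0$, and it suffices to prove $\Loc(\Ocal')'\subset\Loc(\Ocal)$. Let $\kappa u\in\Loc(\Ocal')'$, with $u\in H^{1/2}\oplus H^{-1/2}$.

If $x\in C(\Base)$ and $y\in C(\Sigma_0\setminus\overline\Base)$, the segment from $\mathbf x$ to $\mathbf y$ meets $\partial\Base$, so $|\mathbf x-\mathbf y|>|x^0|+|y^0|$. Thus $\Ocal'$ contains the open set $C(\Sigma_0\setminus\overline\Base)$, and with it $\Sigma_0\setminus\overline\Base$. By Lemma~\ref{lem: data} and~\eqref{eq: sympl}, the distributions $u_0$ and $u_1$ annihilate all test functions supported outside $\overline\Base$. In other words, $\operatorname{supp}u\subset\overline\Base$.

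Multiplication by test functions preserves $H^{\pm1/2}$. Using a finite partition of unity near the compact set $\overline\Base$, we can therefore write $u$ as a finite sum of terms $w$, each with compact support in a set $\overline\Base\cap V$ as in~\eqref{eq: segment}. The translate $w_\tau$ of such a term by $\tau\mathbf a$ has compact support in $\Base=\Ocal\cap\Sigma_0$, and so do its sufficiently fine mollifications. These converge to $w_\tau$, and $w_\tau\to w$ as $\tau\to0$. Both limits hold in $H^{1/2}\oplus H^{-1/2}$, by dominated convergence in Fourier space. As $\Loc(\Ocal)$ is closed, Lemma~\ref{lem: data} gives $\kappa w\in\Loc(\Ocal)$. Summing, $\kappa u\in\Loc(\Ocal)$.
\end{proof}

\subsection{Generalised Haag duality for causal diamonds}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Apply Theorem~\ref{thm: abstract} to $L=\Loc(\Ocal)$. By~\eqref{eq: oneparticle} we have $L'=\Loc(\Ocal')$, so~\eqref{eq: localalg} and~\eqref{eq: tomita} give
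\[
 \Mal_\beta(\Ocal)'=\Ral\big(\Theta\Loc(\Ocal')\big)\vee\Ral(\Theta\Hil)'
 =\Mal_\beta(\Ocal')\vee\Mal_\beta(\Mink)'
 =\Mal_\beta(\Ocal')\vee J\Mal_\beta(\Mink)J.\qedhere
\]
\end{proof}

\begin{remark}
Poincar\'e covariance was used only in the ground one-particle space. This is why boosted diamonds are covered although $\omega^\beta$ is not invariant under boosts.
\end{remark}

\begin{remark}\label{rem: sharp}
The shape of the region entered only through~\eqref{eq: oneparticle}. It follows that~\eqref{eq: main} holds for \emph{every} open region $\Ocal$ satisfying ground-state duality, $\Mal_\infty(\Ocal)'=\Mal_\infty(\Ocal')$, with no regularity assumption. To see this, let $v\in\Loc(\Ocal)'$ and $w\in\Loc(\Ocal')'$. Then $W(v)\in\Mal_\infty(\Ocal)'=\Mal_\infty(\Ocal')$ commutes with $W(\lambda w)$ for all real $\lambda$, so $\immag\ip{v}{w}=0$. Hence $v\in\Loc(\Ocal')''=\Loc(\Ocal')$, which is~\eqref{eq: oneparticle}.

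Similarly, if~\eqref{eq: main} holds, then $W(\Theta v)\in\Mal_\beta(\Ocal)'$ commutes with $W(\lambda\Theta w)\in\Mal_\beta(\Ocal')'\cap\Mal_\beta(\Mink)$, and again $\immag\ip{v}{w}=0$. So for any open region and any $0<\beta<\infty$, generalised Haag duality is equivalent to~\eqref{eq: oneparticle}.
\end{remark}

\end{document}
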